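\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aff}{Aff}
\newcommand{\nph}{\varphi}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\sm}{\mathrm{s}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title{Local operator multipliers without complete boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the local operator multipliers of a pair of von Neumann algebras, assuming neither complete boundedness nor commutativity of the covering projections, and determine all pairs for which local complete boundedness is automatic. For a single algebra, this happens precisely when no direct summand is isomorphic to $\cl B(\ell^2)$. We also determine the algebras whose positive (local) multipliers are all completely positive. The proofs rest on a version of Smith's automatic complete boundedness theorem for normal maps which needs no cyclic vector. We find its best constant for every von Neumann algebra, and list the pairs of algebras for which the constant is finite and those for which it equals one.
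\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

Schur multipliers are the functions of two variables which, acting on integral kernels by pointwise multiplication, define maps that are bounded in the operator norm. By theorems of A. Grothendieck \cite{Gro} and V. V. Peller \cite{peller}, they are the functions $\sum_t a_t(x)b_t(y)$ with $\sum_t|a_t|^2$ and $\sum_t|b_t|^2$ essentially bounded. V. S. Shulman, I. G. Todorov and L. Turowska \cite{closable} showed that, if these two sums are only required to be finite almost everywhere, one obtains the local Schur multipliers, that is, the functions which are Schur multipliers on each member of a covering family of rectangles.

Non-commutative multipliers were introduced by E. Kissin and V. S. Shulman \cite{ks} and studied further in \cite{jtt}. Their local version is due to N. M. Steen, I. G. Todorov and L. Turowska \cite{stt}. Here $\nph$ is an operator affiliated with $\cl M^o\bar\otimes\cl N$, for von Neumann algebras $\cl M$ and $\cl N$, and rectangles are replaced by pairs of projections from the commutants. Local multipliers, and completely positive ones, are described in \cite[Theorems 5.8 and 6.4]{stt} as limits of algebraic tensors. These theorems have hypotheses that need not be imposed in the commutative theory: the pieces of $\nph$ must be \emph{completely} bounded, or \emph{completely} positive, and the covering projections must commute.

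In this paper we remove the last hypothesis and decide exactly when the others can be removed. Theorem \ref{th_lb} characterises, for arbitrary $\cl M$ and $\cl N$, the local multipliers whose pieces are merely bounded. Theorem \ref{th_lcb} shows that those with completely bounded pieces are always central in the sense of \cite{stt}; they are sums $\sum_t a_t^{\dd}\otimes b_t$ with $a_t\in\cl M$, $b_t\in\cl N$, and differ from completely bounded multipliers only by central weights. By Theorem \ref{th_main}, the two classes coincide if and only if either neither algebra has a direct summand isomorphic to $\cl B(\ell^2)$, or one of them is a direct sum of matrix algebras. The corresponding question for positivity is settled in Theorem \ref{th_pos}.

These results depend on an automatic complete boundedness theorem (Section \ref{s_smith}). Write $\cl M\subseteq\cl B(H)$ as the direct sum of an algebra without minimal projections and of factors $\cl B(H_i)\otimes I$ acting on spaces $H_i\otimes L_i$, and set
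$$\delta(\cl M)=\sup\Big(\{1\}\cup\Big\{\frac{\dim H_i}{\dim L_i}:\dim L_i<\infty\Big\}\Big).$$
We prove that every normal $\cl N',\cl M'$-bimodule map $\Phi$ on $\cl B(H,K)$ satisfies
\begin{equation}\label{eq_intro}
\|\Phi\|_{\cb}\leq\sqrt{\delta(\cl M)\delta(\cl N)}\,\|\Phi\|.
\end{equation}
In particular, the two norms agree for algebras without minimal projections, however these are represented. In Section \ref{s_const} we show that the constant in (\ref{eq_intro}) is the best possible whenever $\cl M=\cl N$. We also find all pairs for which the two norms are equivalent, and all pairs for which they are equal. We do not compute the best constant for every pair of distinct algebras (see Question \ref{q}).

The closest earlier results are the following. R. R. Smith \cite[Theorem 2.1]{smith} proved that $\|\Phi\|_{\cb}=\|\Phi\|$ if $\cl M'$ and $\cl N'$ have cyclic vectors; for the analogous statement on positivity see \cite{ss} and \cite[Lemma 4.3]{stt}. His theorem needs no normality, but it does not apply when, say, $\cl M'$ is a II$_1$ factor and $\cl M$ is a II$_\infty$ factor. For multipliers in the \emph{minimal} tensor product, independence of the representation in the absence of compact operators follows from the results on approximate equivalence in \cite{ks,jtt}; a related theorem on elementary operators is in \cite{ams}. Our use of Glimm's lemma is in the same spirit. To reach all normal maps we extend R. M. Timoney's norm formula for elementary operators \cite{tim07} and prove that the extension is separately lower semi-continuous. Finally, R. H. Levene and Timoney \cite{lt} studied the case of a type I factor and a diagonal masa. They showed that the two norms agree if the masa has dimension two, may differ in dimension three, and may be inequivalent in infinite dimensions. Section \ref{s_const} extends these facts to all pairs of von Neumann algebras.

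\medskip

Throughout, $\cl M\subseteq\cl B(H)$ and $\cl N\subseteq\cl B(K)$ are von Neumann algebras on non-zero separable Hilbert spaces. The finite rank and Hilbert-Schmidt operators from $H$ to $K$ are denoted by $\cl F(H,K)$ and $\cl C_2(H,K)$, the trace norm by $\|\cdot\|_1$, and the operator $\zeta\mapsto(\zeta,\xi)\eta$ by $\eta\xi^*$. We write $\Aff\cl M$ for the closed densely defined operators affiliated with $\cl M$. We let $\cl M$ act diagonally on the direct sum $H^\infty$ of countably many copies of $H$ and, for $h,\xi\in H^\infty$, put $\omega_{h,\xi}(a)=(ah,\xi)$, $a\in\cl M$, and $\omega_h=\omega_{h,h}$. Every element of $\cl M_*$ is of the first form and every positive one is of the second. The terms \emph{vector functional} and \emph{vector state} are reserved for vectors in $H$ itself.

An \emph{atom} of $\cl M$ is a non-zero central projection $z$ such that $\cl Mz$ is a type I factor. We list the atoms as $z_1,z_2,\dots$ (the list may be finite or empty) and put $z_0=I-\sum_{i\geq1}z_i$. For $i\geq 1$ we have $z_iH=H_i\otimes L_i$ and $\cl Mz_i=\cl B(H_i)\otimes I$. We call $k_i=\dim H_i$ the \emph{size} and $m_i=\dim L_i$ the \emph{multiplicity} of $z_i$; thus $\delta(\cl M)=1$ if and only if $m_i\geq k_i$ for all $i$. The \emph{rank at $z_i$} of a projection in $\cl M$, or of a normal functional, is the rank of the corresponding projection, or density operator, on $H_i$. By the Schmidt decomposition, a normal functional vanishing on $\cl Mz_0$ is a vector functional if and only if its rank at each $z_i$ is at most $m_i$; if it is also positive, it has the form $\omega_h$ with $h\in z_0^\perp H$.

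\section{A version of Smith's theorem without cyclic vectors}\label{s_smith}

The purpose of this section is to prove (\ref{eq_intro}). By a \emph{modular map} we mean a linear map $\Phi:\cl F(H,K)\to\cl B(H,K)$ which is bounded on the rank one contractions and satisfies $\Phi(b'xa')=b'\Phi(x)a'$ for $a'\in\cl M'$ and $b'\in\cl N'$. We allow $\|\Phi\|$ and $\|\Phi\|_{\cb}$ to be infinite. The bounded modular maps are the restrictions of the normal $\cl N',\cl M'$-bimodule maps on $\cl B(H,K)$, and restriction changes neither norm. Passing to $x\mapsto\Phi(x^*)^*$ interchanges the roles of $\cl M$ and $\cl N$.

Our basic examples are as follows \cite{ks,stt}. Let $H^{\dd}$ be the dual of $H$, let $\xi^{\dd}=(\cdot,\xi)$, let $a^{\dd}$ be the dual of an operator $a$, and let $\cl M^o=\{a^{\dd}:a\in\cl M\}$. Identify $H^{\dd}\otimes K$ with $\cl C_2(H,K)$ by $\xi^{\dd}\otimes\eta\mapsto\eta\xi^*$. Then each $\nph\in\cl M^o\bar\otimes\cl N$ becomes a map $S_\nph$ on $\cl C_2(H,K)$, and $S_{a^{\dd}\otimes b}(x)=bxa$. The restriction of $S_\nph$ to $\cl F(H,K)$ is a modular map, to which $\|S_\nph\|$ and $\|S_\nph\|_{\cb}$ will refer. We call $\nph$ a \emph{multiplier} if $\|S_\nph\|<\infty$, and a \emph{c.b. multiplier} if $\|S_\nph\|_{\cb}<\infty$.

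We shall use the representation theorem of U. Haagerup \cite{haag} and Smith \cite[Theorem 3.1]{smith}. (The case $H\neq K$ follows by working on $H\oplus K$. For the last assertion see also \cite[Theorem 2.2]{stt}.)

\begin{theorem}\label{th_hs}
A modular map $\Phi$ is completely bounded if and only if $\Phi(x)=\sum_t b_txa_t$, with weak convergence, for a bounded column $(a_t)$ over $\cl M$ and a bounded row $(b_t)$ over $\cl N$. Both can be chosen of norm $\|\Phi\|_{\cb}^{1/2}$. If $\cl M=\cl N$ and $\Phi$ is bounded and completely positive, there is such a representation with $b_t=a_t^*$.
\end{theorem}

Let $\Phi^\infty$ denote the entrywise application of $\Phi$ to $\cl F(H^\infty,K^\infty)$.

\begin{lemma}\label{l_form}
If $\Phi$ is a modular map, then $\Phi^\infty$ takes values in $\cl B(H^\infty,K^\infty)$ and there is a unique bounded bilinear form $\beta$ on $\cl M_*\times\cl N_*$ with
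\begin{equation}\label{eq_beta}
(\Phi^\infty(\eta\xi^*)h,g)=\beta(\omega_{h,\xi},\omega_{\eta,g}),\qquad h,\xi\in H^\infty,\ \eta,g\in K^\infty.
\end{equation}
Moreover, $\|\beta\|\leq\|\Phi\|$.
\end{lemma}
\begin{proof}
Let $C$ be the supremum of $\|\Phi(x)\|$ over the rank one contractions. For $\eta,g\in K$, define $T_{\eta,g}\in\cl B(H)$ by $(T_{\eta,g}h,\xi)=(\Phi(\eta\xi^*)h,g)$. Right modularity shows that $T_{\eta,g}$ commutes with $\cl M'$, and left modularity that $T_{b'\eta,g}=T_{\eta,(b')^*g}$ for $b'\in\cl N'$. Hence, for $\omega\in\cl M_*$, there is $R_\omega\in\cl N$ with $(R_\omega\eta,g)=\omega(T_{\eta,g})$ and $\|R_\omega\|\leq C\|\omega\|$. Put $\beta(\omega,\tau)=\tau(R_\omega)$. Then (\ref{eq_beta}) holds for finitely supported $h$ and $g$ by bilinearity, and the remaining assertions follow by continuity.
\end{proof}

The form of $S_\nph$ is $\beta_\nph(\omega,\tau)=(\omega^{\dd}\otimes\tau)(\nph)$, where $\omega^{\dd}(a^{\dd})=\omega(a)$; note that it does not depend on how $\cl M$ and $\cl N$ are represented. The form of the map in Theorem \ref{th_hs} is $\sum_t\omega(a_t)\tau(b_t)$.

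For positive $\rho\in\cl M_*$ and $\sigma\in\cl N_*$, define
\begin{equation}\label{eq_F}
F(\rho,\sigma)=\sup\Big|\sum_{t=1}^r\beta\big(\rho(c_t^*\,\cdot\,),\sigma(\,\cdot\,d_t)\big)\Big|\in[0,\infty],
\end{equation}
where the supremum is over all $r\in\bb N$, $c_t\in\cl M$ and $d_t\in\cl N$ such that the scalar matrices $(\rho(c_s^*c_t))_{s,t}$ and $(\sigma(d_s^*d_t))_{s,t}$ have norm strictly less than one.

\begin{lemma}\label{l_F}
(i) For $h\in H^\infty$ and $g\in K^\infty$,
$$F(\omega_h,\omega_g)=\sup\{|(\Phi^\infty(x)h,g)|:x\in\cl F(H^\infty,K^\infty),\ \|x\|<1\}.$$
Consequently, $\|\Phi\|$ is the supremum of $F$ over pairs of vector states, and $\|\Phi\|_{\cb}$ is its supremum over pairs of normal states.

(ii) The function $F$ is weakly lower semi-continuous in each variable separately.
\end{lemma}
\begin{proof}
(i) By (\ref{eq_beta}), the sum in (\ref{eq_F}) equals $(\Phi^\infty(x)h,g)$ for $x=\sum_t(d_tg)(c_th)^*$. The two matrices are the Gram matrices of $(c_th)$ and $(d_tg)$, so $\|x\|<1$.

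Conversely, a finite rank $x$ with $\|x\|<1$ is a finite sum $\sum_t\eta_t\xi_t^*$, where the Gram matrices of $(\xi_t)$ and $(\eta_t)$ have norm less than one. Projecting the $\xi_t$ onto $\overline{\cl Mh}$ and the $\eta_t$ onto $\overline{\cl Ng}$ does not increase these matrices, and by (\ref{eq_beta}) does not change $(\Phi^\infty(x)h,g)$. It remains to approximate the projected vectors by vectors $c_th$ and $d_tg$.

(ii) Let $\rho_\lambda\to\rho$ weakly, and let $(c_t)$, $(d_t)$ be admissible for $(\rho,\sigma)$. They are eventually admissible for $(\rho_\lambda,\sigma)$, and $\rho_\lambda(c_t^*\,\cdot\,)\to\rho(c_t^*\,\cdot\,)$ weakly. A bounded bilinear form is separately weakly continuous, so the sums in (\ref{eq_F}) converge. Thus $F(\rho,\sigma)\leq\liminf_\lambda F(\rho_\lambda,\sigma)$. The second variable is treated in the same way.
\end{proof}

\begin{lemma}\label{l_glimm}
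Let $\rho$ be a state of $\cl M$ whose restriction to $\cl Mz_0^\perp$ is normal and has rank at most $m_i$ at each atom $z_i$. Then $\rho$ is a pointwise limit of a net of vector states.
\end{lemma}
\begin{proof}
The restriction is $\omega_h$ for some $h\in z_0^\perp H$. The algebra $\cl Mz_0$ has no minimal projections, and hence contains no non-zero compact operators. Glimm's lemma \cite[11.2.1]{dix} states that a state of a unital C*-algebra of operators which vanishes on the compact operators in the algebra is a weak* limit of vector states. Hence $\rho|_{\cl Mz_0}=\lim_\lambda\omega_{h_\lambda}$, with $h_\lambda\in z_0H$ and $\|h_\lambda\|^2=\rho(z_0)$. Since $z_0$ is central, $\omega_{h+h_\lambda}=\omega_h+\omega_{h_\lambda}\to\rho$.
\end{proof}

Call a projection \emph{thin} if its rank at each atom does not exceed the multiplicity of that atom. For projections $e\in\cl M$ and $f\in\cl N$, let $\Phi_{e,f}$ be the modular map $x\mapsto f\Phi(x)e$.

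\begin{theorem}\label{th_auto}
Let $\Phi$ be a modular map. Then

(i) \ $\|\Phi\|=\sup\{\|\Phi_{e,f}\|_{\cb}:e\in\cl M,\ f\in\cl N\text{ thin projections}\}$;

(ii) if $\delta(\cl M)$ and $\delta(\cl N)$ are finite, $\|\Phi\|_{\cb}\leq\sqrt{\delta(\cl M)\delta(\cl N)}\,\|\Phi\|$.
\end{theorem}
\begin{proof}
(i) For $h\in H$ and $g\in K$, the supports $e$ of $\omega_h$ and $f$ of $\omega_g$ are thin, and $(\Phi(x)h,g)=(\Phi_{e,f}(x)h,g)$. So $\|\Phi\|$ is at most the supremum. On the other hand, $F\leq\|\Phi\|$ on pairs of vector states. By Lemma \ref{l_glimm} and Lemma \ref{l_F} (ii), applied in one variable and then in the other, the same bound holds on pairs of normal states with thin supports. Lemma \ref{l_F} (i) now gives
\begin{equation}\label{eq_thin}
|(\Phi^\infty(x)eh,fg)|\leq\|\Phi\|\,\|x\|\,\|eh\|\,\|fg\|,\qquad h\in H^\infty,\ g\in K^\infty,
\end{equation}
for all thin $e$ and $f$. Thus $\|\Phi_{e,f}\|_{\cb}\leq\|\Phi\|$.

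(ii) Let $J=\{i\geq 1:m_i<k_i\}$. For $i\in J$ the size $k_i$ is finite; index an orthonormal basis of $H_i$ by $\bb Z/k_i\bb Z$. For $t\in[0,1)$, let $e_i(t)\in\cl Mz_i$ be the projection corresponding to the basis vectors with indices $\lfloor k_it\rfloor+1,\dots,\lfloor k_it\rfloor+m_i$, and put
$$u(t)=I-\sum_{i\in J}z_i+\sum_{i\in J}\frac{k_i}{m_i}e_i(t).$$
The function $u$ is bounded and strongly measurable, each $u(t)$ has thin range projection, and
$$\int_0^1u(t)\,dt=I,\qquad\int_0^1u(t)^2\,dt\leq\delta(\cl M)I.$$
Let $v$ be the analogous function for $\cl N$. By (\ref{eq_thin}) and the Cauchy-Schwarz inequality,
\begin{align*}
|(\Phi^\infty(x)h,g)|&\leq\int_0^1\!\!\int_0^1|(\Phi^\infty(x)u(t)h,v(s)g)|\,dt\,ds\\
&\leq\sqrt{\delta(\cl M)\delta(\cl N)}\,\|\Phi\|\,\|x\|\,\|h\|\,\|g\|.\qedhere
\end{align*}
\end{proof}

\begin{remark}\rm
If $\cl M'$ has a cyclic vector then $\cl M$ has a faithful vector state, and so $\delta(\cl M)=1$. Thus Theorem \ref{th_auto} contains Smith's theorem for normal maps on $\cl B(H,K)$. In the absence of cyclic vectors, normality is essential. Indeed, $\cl M=L^\infty[0,1]\otimes M_2$, acting on $L^2[0,1]\otimes\bb C^2$, has $\delta(\cl M)=1$. The tensor product of a conditional expectation of $\cl B(L^2[0,1])$ onto $L^\infty[0,1]$ with the transposition of $M_2$ is a unital positive $\cl M'$-bimodule map which is not completely contractive.
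\end{remark}

\section{Best constants for modular maps}\label{s_const}

In this section we study the constant
$$\kappa(\cl M,\cl N)=\sup\{\|\Phi\|_{\cb}:\Phi\text{ modular},\ \|\Phi\|\leq1\}\in[1,\infty].$$
We begin with elementary maps $\Phi(x)=\sum_{t=1}^Db_txa_t$, where $a_t\in\cl M$ and $b_t\in\cl N$. For functionals $\rho$ on $\cl M$ and $\sigma$ on $\cl N$, put
$$A(\rho)=(\rho(a_s^*a_t))_{s,t=1}^D,\qquad B(\sigma)=(\sigma(b_sb_t^*))_{s,t=1}^D.$$
If $X$ and $Y$ are the operators sending the $t$-th basis vector of $\bb C^D$ to $a_th$ and $b_t^*g$, then $(\Phi^\infty(x)h,g)=\tr(xXY^*)$, $X^*X=A(\omega_h)$ and $Y^*Y=B(\omega_g)$. Hence
\begin{equation}\label{eq_tgm}
F(\rho,\sigma)=\|A(\rho)^{1/2}B(\sigma)^{1/2}\|_1,
\end{equation}
which is the tracial geometric mean of \cite{tim07}. We use (\ref{eq_tgm}) to extend $F$ to a weak* continuous function on all pairs of states. Call the representation of $\Phi$ \emph{normalised} if $\sum_ta_t^*a_t\leq I$ and $\sum_tb_tb_t^*\leq I$. In that case the Cauchy-Schwarz inequality shows that $F\leq1$ on pairs of states, with equality precisely on the weak* compact convex set
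$$\Omega=\{(\rho,\sigma):\rho,\sigma\text{ states},\ A(\rho)=B(\sigma),\ \tr A(\rho)=1\}.$$

A \emph{$k$-corner} of an atom $z_i$, where $k\in\bb N$ and $k\leq k_i$, is the span of matrix units $(e_{rs})_{r,s=1}^k\subseteq\cl Mz_i$ which have rank one on $H_i$. When a corner is fixed, we write $[\rho]=(\rho(e_{rs}))_{r,s=1}^k$. The rank of $[\rho]$ is at most $m_i$ for every vector functional $\rho$. The next example is modelled on those in \cite{lt}.

\begin{lemma}\label{l_weyl}
Let $u_1,\dots,u_{k^2}$ be unitaries of a $k$-corner of $z_i$, orthonormal with respect to its normalised trace (for example, the Weyl unitaries). Let $q_1,\dots,q_{k^2}\in\cl N$ be mutually orthogonal projections, $n$ of which are non-zero, and let $\nph=\sum_tu_t^{\dd}\otimes q_t$. Then $\|\nph\|\leq1$ and $\|S_\nph\|_{\cb}\geq\sqrt n$. If $\rho$ and $\sigma$ are normal states and $\rho$ has rank at most $m$ at $z_i$, then $F(\rho,\sigma)\leq\sqrt{km}$.
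\end{lemma}
\begin{proof}
The first inequality is clear. The matrix $B(\sigma)$ is diagonal with entries $\sigma(q_t)$. If $\rho$ is the normalised trace of the corner then $A(\rho)=I$; giving mass $1/n$ to each non-zero $q_t$, we get $F(\rho,\sigma)=\sqrt n$. For the last claim, $A(\rho)$ is a Gram matrix for the form $\rho(y^*x)$ on the corner, so its rank is at most $km$. Its diagonal entries are at most one, so $A(\rho)^{1/2}B(\sigma)^{1/2}$ has Hilbert-Schmidt norm at most one. Now use (\ref{eq_tgm}).
\end{proof}

\begin{theorem}\label{th_const}
(i) $\kappa(\cl M,\cl M)=\delta(\cl M)$.

(ii) If $\dim\cl N=\infty$ then $\kappa(\cl M,\cl N)\geq\sqrt{\delta(\cl M)}$, with equality if $\delta(\cl N)=1$.

(iii) The following are equivalent: (a) $\kappa(\cl M,\cl N)<\infty$; (b) every multiplier in $\cl M^o\bar\otimes\cl N$ is a c.b. multiplier; (c) one of the two algebras is finite dimensional, or both $\delta(\cl M)$ and $\delta(\cl N)$ are finite.
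\end{theorem}
\begin{proof}
The upper bounds in (i) and (ii) come from Theorem \ref{th_auto}. For the lower bounds, fix a $k$-corner of an atom $z_i$ with $m_i<\infty$.

(i) Consider the transposition $\Phi(x)=\sum_{r,s}e_{rs}xe_{rs}$ (compare \cite{tom}). Here $A(\rho)=I\otimes[\rho]$ and $B(\sigma)=[\sigma]\otimes I$, so $F(\rho,\sigma)=\tr([\rho]^{1/2})\tr([\sigma]^{1/2})$. Thus $\|\Phi\|\leq m_i$ and $\|\Phi\|_{\cb}=k$.

(ii) Since $\cl N$ contains $k^2$ mutually orthogonal non-zero projections, Lemma \ref{l_weyl} yields $\nph$ with
\begin{equation}\label{eq_ex}
\|\nph\|\leq1,\qquad\|S_\nph\|\leq\sqrt{km_i},\qquad\|S_\nph\|_{\cb}\geq k.
\end{equation}

(iii) The implication (a)$\Rightarrow$(b) is trivial. The multipliers form a Banach space under the norm $\|\nph\|+\|S_\nph\|$, on which $\|S_\nph\|_{\cb}$ is a supremum of continuous seminorms. If (b) holds, the uniform boundedness principle gives $\|S_\nph\|_{\cb}\leq C(\|\nph\|+\|S_\nph\|)$. If both algebras are infinite dimensional, (\ref{eq_ex}) then forces $k/m_i\leq4C^2$. So $\delta(\cl M)<\infty$ and, by symmetry, $\delta(\cl N)<\infty$. This proves (b)$\Rightarrow$(c).

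By Theorem \ref{th_auto}, it suffices to prove (c)$\Rightarrow$(a) when $\cl N$ has a finite basis $(b_t)$. Then $\beta(\omega,\tau)=\sum_t\omega(a_t)\tau(b_t)$ for some $a_t\in\cl M$ with $\|a_t\|\leq C\|\beta\|\leq C\|\Phi\|$, where $C$ depends only on the basis. Hence $\Phi(x)=\sum_tb_txa_t$, and (a) follows.
\end{proof}

We now find all pairs for which the two norms coincide. The reduction of rank in the first half of the proof develops an idea from \cite{tim03} and \cite{lt}.

\begin{theorem}\label{th_iso}
Let $l_j$ and $n_j$ be the sizes and the multiplicities of the atoms of $\cl N$. The following are equivalent:

(i) \ $\kappa(\cl M,\cl N)=1$;

(ii) $m_i\geq\min\{k_i,\dim\cl N-1\}$ and $n_j\geq\min\{l_j,\dim\cl M-1\}$ for all $i$, $j$.
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(i) By Theorem \ref{th_auto} and symmetry, we may assume that $m_i<k_i$ for some $i$. Then $d=\dim\cl N\leq m_i+1\leq k_i$ is finite, and $\dim\cl M-1\geq k_i^2-1\geq k_i\geq l_j$. Hence $n_j\geq l_j$ for all $j$, and every state of $\cl N$ is a vector state. If $d=1$, modular maps have the form $x\mapsto xa$ and there is nothing to prove. Let $d\geq2$.

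Every modular map $\Phi$ is now elementary. There is a sequence of projections $e\in\cl M$ increasing to $I$, for each of which $e\cl Mez_0^\perp$ is finite dimensional. Along it $\|\Phi_{e,I}\|_{\cb}\to\|\Phi\|_{\cb}$, while $\|\Phi_{e,I}\|\leq\|\Phi\|$. We may therefore assume that $\Phi=\Phi_{e,I}$ for such an $e$, and that $\|\Phi\|_{\cb}=1$. The row in Theorem \ref{th_hs} lies in the algebraic tensor product of $\cl N$ and $\ell^2$, so it has finitely many non-zero entries after a change of orthonormal basis of $\ell^2$. We obtain a finite normalised representation, in which we can take $a_t=a_te$. By compactness, $\Omega$ is non-empty. Let $(\rho,\sigma)$ be an extreme point of $\Omega$. Since $\rho(e)=1$, the restriction of $\rho$ to $\cl Mz_0^\perp$ is normal and of finite rank at each atom.

Suppose that $\rho$ has rank $r\geq d$ at an atom $z$. Let $f$ be the support of $\sigma$. Consider the pairs $(\rho',\sigma')$ of hermitian functionals, with $\rho'$ supported under the support of $\rho|_{\cl Mz}$ and $\sigma'$ under $f$. They form a real vector space of dimension $r^2+\dim f\cl Nf$. The functionals $\pm\rho'$ and $\pm\sigma'$ are dominated by multiples of $\rho$ and $\sigma$. So $A(\rho')$ and $B(\sigma')$ are hermitian matrices supported on the range of $A(\rho)=B(\sigma)$, whose dimension is at most $s=\dim\cl Nf$. Thus
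$$A(\rho')=B(\sigma'),\qquad\rho'(I)=0$$
is a system of at most $s^2+1$ real linear equations. If $f$ is not minimal, then $\dim f\cl Nf\geq2$ and $s\leq d$. If $f$ is minimal, then $f\neq I$ and $s<d$. In both cases the system has a non-zero solution. Since $\rho(I-\sum_t a_t^*a_t)=\sigma(I-\sum_t b_tb_t^*)=0$, domination gives
$$\sigma'(I)=\tr B(\sigma')=\tr A(\rho')=\rho'(I)=0.$$
Hence $(\rho,\sigma)\pm\epsilon(\rho',\sigma')\in\Omega$ for small $\epsilon$, a contradiction.

So the rank of $\rho$ at each $z_i$ is at most $\min\{k_i,d-1\}\leq m_i$. By Lemma \ref{l_glimm} and the continuity of (\ref{eq_tgm}), $\|\Phi\|\geq F(\rho,\sigma)=1$.

(i)$\Rightarrow$(ii) By symmetry, suppose that $m_i<\min\{k_i,\dim\cl N-1\}$. Put $k=m_i+1$ and fix a $k$-corner of $z_i$. It suffices to construct a normalised representation for which $\Omega\neq\emptyset$ and $[\rho]$ is invertible whenever $(\rho,\sigma)\in\Omega$. Indeed, then $\|\Phi\|_{\cb}=1$. On the other hand, $[\rho]$ is singular for every weak* limit $\rho$ of vector states, so $\|\Phi\|<1$ by compactness.

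If $\cl N$ contains non-zero matrix units $(f_{rs})_{r,s=1}^k$, take $a_t=e_{1t}$ and $b_t=k^{-1/2}f_{1t}$, $t\leq k$. Then $A(\rho)=[\rho]$ and $B(\sigma)=k^{-1}\sigma(f_{11})I$, which is what we need.

Otherwise, choose a finite dimensional *-subalgebra $\cl N_0\subseteq\cl N$ of dimension at least $k+1$. It is a direct sum of algebras $M_l$ with $l\leq k-1$. Adding an orthogonal minimal projection to a projection $f\in\cl N_0$ increases $\dim\cl N_0f$ by at most $k-1$. We can thus choose $f$ so that $D=\dim\cl N_0f$ satisfies $k+1\leq D\leq2k-1$. Let $\tr$ be the trace on $\cl N_0$ equal to one on minimal projections. Let $v_1,\dots,v_D$ be a basis of $\cl N_0f$, orthonormal with respect to $\tr$, in which $v_{k+1}$ is a multiple of $f$. Let $w$ be the central element of $\cl N_0$ equal to $l^{-1/2}$ on each summand $M_l$, and set $b_t=wv_t^*$. The sum $\sum_tv_t^*v_t$ does not depend on the orthonormal basis; computing it with matrix units, we find $\sum_tb_tb_t^*=f$.

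For a state $\sigma$, define $y\in f\cl N_0f$ by $\sigma(wxw)=\tr(xy)$, $x\in f\cl N_0f$. Then $B(\sigma)=(\tr(v_s^*v_ty))_{s,t}$ is the matrix of right multiplication by $y$ on $\cl N_0f$. In particular, $B(\sigma)=I/D$ if $\sigma$ extends the state $D^{-1}\tr(w^{-2}f\,\cdot\,)$ of $\cl N_0$.

Next, let $x_1,\dots,x_D$ be the first $D$ of the $2k-1$ elements
$$e_{11},\dots,e_{1k},\quad e_{21},\quad e_{31},\dots,e_{3,k-2},$$
the last group being empty if $k=2$. The element $c=\sum_tx_t^*x_t$ is invertible in the corner. Put $a_t=x_tc^{-1/2}$; the resulting representation is normalised. The state $\rho$ with density $c/D$ on $H_i$ has $A(\rho)=I/D$, so $\Omega\neq\emptyset$.

For every $\rho$, the matrix $A(\rho)$ is block diagonal with respect to the three groups above. Hence, if $(\rho,\sigma)\in\Omega$, then $v_{k+1}$ is an eigenvector of right multiplication by $y$, that is, $y=fy\in\bb Cf$. It follows that $A(\rho)=B(\sigma)=I/D$. The first block of $A(\rho)$ is $(\rho(c^{-1/2}e_{rs}c^{-1/2}))_{r,s}$, which has the same rank as $[\rho]$. So $[\rho]$ is invertible.
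\end{proof}

The results above leave the following question open. It includes the evaluation of the constants $C(m,n)$ studied in \cite{lt}.

\begin{question}\label{q}
What is the exact value of $\kappa(\cl M,\cl N)$ for an arbitrary pair of distinct algebras?
\end{question}

\section{Locally bounded operator multipliers}\label{s_local}

We now turn to local multipliers; the main results of the section are Theorems \ref{th_lb}, \ref{th_lcb} and \ref{th_main}. If $\nph\in\Aff(\cl M^o\bar\otimes\cl N)$ and $p\in\cl M'$, $q\in\cl N'$ are projections, then $p^{\dd}\otimes q$ reduces $\nph$. We regard $\nph(p^{\dd}\otimes q)$ as an operator on $(pH)^{\dd}\otimes qK$, affiliated with $(\cl Mp)^o\bar\otimes\cl Nq$.

\begin{definition}\label{d_local}
A sequence of pairs of projections $(p_n,q_n)\in\cl M'\times\cl N'$ is a \emph{covering family} if the only $x\in\cl B(H,K)$ with $q_nxp_n=0$ for all $n$ is $x=0$. An operator $\nph\in\Aff(\cl M^o\bar\otimes\cl N)$ is a \emph{locally bounded multiplier} (resp. a \emph{local c.b. multiplier}) if, for some covering family, every $\nph(p_n^{\dd}\otimes q_n)$ is a multiplier (resp. a c.b. multiplier).
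\end{definition}

\begin{remark}\rm
In \cite{stt}, the $p_n$ commute, as do the $q_n$, so that the pairs $(p_n,q_n)$ may be viewed as measurable rectangles. The covering condition is written there as $\vee_np_n\otimes q_n=I$. The proof of \cite[Theorem 5.8]{stt}, however, applies \cite[Lemma 3.4]{closable}, which requires the rectangles to cover up to a marginally null set, and the condition has to be read in this sense. Indeed, the characteristic function of $\{x<y\}\subseteq[0,1]^2$ is constant on each of countably many rectangles whose union has full measure, but is not a Schur multiplier on any set $E\times E$ with $E$ of positive measure. By the lemma just cited, a family covering in the marginal sense satisfies Definition \ref{d_local}. Thus the multipliers characterised in \cite{stt} are local c.b. multipliers.
\end{remark}

An \emph{exhaustion} is an increasing sequence of projections with supremum $I$. Any pair of exhaustions in $\cl M'$ and $\cl N'$ is a covering family. A \emph{central weight} for $\cl M$ is a self-adjoint operator $\sum_nt_n(P_n-P_{n-1})$, where $t_n\geq1$, $P_0=0$ and $(P_n)$ is an exhaustion in the centre of $\cl M$.

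Call a projection \emph{simple} if its rank at each atom is at most one. For $\nph\in\cl M^o\bar\otimes\cl N$, put
$$\|\nph\|_{\sm}=\sup\{\|S_{(e^{\dd}\otimes f)\nph}\|_{\cb}:e\in\cl M,\ f\in\cl N\text{ simple projections}\}.$$
By Theorem \ref{th_hs}, $\|\nph\|_{\sm}\leq1$ means that each of the maps $x\mapsto fS_\nph(x)e$ has the form $\sum_tb_txa_t$, with a contractive column over $\cl M$ and a contractive row over $\cl N$. By Lemma \ref{l_F}, $\|\nph\|_{\sm}$ is the supremum of $F$ over the pairs of normal states with simple supports. Neither $\|\nph\|_{\sm}$ nor $\|S_\nph\|_{\cb}$ increases when $\nph$ is multiplied by $P^{\dd}\otimes Q$, for central projections $P$ and $Q$. Both are subadditive along norm convergent series, being suprema of norm continuous seminorms.

\begin{lemma}\label{l_central}
Let $\nph\in\Aff(\cl M^o\bar\otimes\cl N)$, and let $p\in\cl M'$ and $q\in\cl N'$ be projections with central supports $P$ and $Q$. Then $\nph_1=\nph(p^{\dd}\otimes q)$ is bounded if and only if $\nph_2=\nph(P^{\dd}\otimes Q)$ is. In this case $\beta_{\nph_1}$ and $\beta_{\nph_2}$ correspond to each other under the isomorphisms $\cl MP\cong\cl Mp$ and $\cl NQ\cong\cl Nq$, and
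$$\|S_{\nph_2}\|_{\cb}=\|S_{\nph_1}\|_{\cb},\qquad\|\nph_2\|_{\sm}=\|\nph_1\|_{\sm}\leq\|S_{\nph_1}\|.$$
\end{lemma}
\begin{proof}
The tensor product of the two isomorphisms is an isomorphism sending $\psi(P^{\dd}\otimes Q)$ to $\psi(p^{\dd}\otimes q)$, for $\psi\in\cl M^o\bar\otimes\cl N$. Taking for $\psi$ the spectral projections of $|\nph|$, we obtain the first claim. The claim about the forms follows from their description after Lemma \ref{l_form}. The two equalities hold since $F$ is defined in terms of the form alone. The inequality follows from Theorem \ref{th_auto} (i) for the pair $(\cl Mp,\cl Nq)$, because simple projections are thin.
\end{proof}

The next lemma is a form of \cite[Lemma 3.4]{closable}, which goes back to \cite{eks}. We derive it directly from Definition \ref{d_local}.

\begin{lemma}\label{l_cover}
Let $(p_n,q_n)$ be a covering family of central projections. There exist central exhaustions $(P_j)$ and $(Q_j)$ such that each $P_j^{\dd}\otimes Q_j$ is a finite orthogonal sum of projections $e^{\dd}\otimes f$, where $e$ and $f$ are central and $e\leq p_n$, $f\leq q_n$ for some $n$.
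\end{lemma}
\begin{proof}
Choose vectors $\xi\in H$ and $\eta\in K$ which are separating for the centres of $\cl M$ and $\cl N$. By the Hahn-Banach theorem, the operators $q_nTp_n$, with $T:H\to K$ of trace class, span a dense subspace of the trace class. For $\epsilon>0$ we can therefore write
$$\eta\xi^*=\sum_{n=1}^rq_nT_np_n+\sum_{t=1}^\infty\eta_t\xi_t^*,\qquad\sum_t\|\xi_t\|^2=\sum_t\|\eta_t\|^2<\epsilon.$$
Call a minimal projection $e$ of the algebra generated by $I,p_1,\dots,p_r$ \emph{good} if $\sum_t\|e\xi_t\|^2<\|e\xi\|^2$. Define good projections $f$ for $I,q_1,\dots,q_r$ likewise. If $e$ and $f$ are good, then $e\leq p_n$ and $f\leq q_n$ for some $n\leq r$. Otherwise $(f\eta)(e\xi)^*=\sum_t(f\eta_t)(e\xi_t)^*$, contrary to the Cauchy-Schwarz inequality.

The sums $P(\epsilon)$ and $Q(\epsilon)$ of the good projections satisfy $\|P(\epsilon)^\perp\xi\|^2<\epsilon$ and $\|Q(\epsilon)^\perp\eta\|^2<\epsilon$. Put $P_j=\wedge_{i\geq j}P(2^{-i})$ and $Q_j=\wedge_{i\geq j}Q(2^{-i})$. Then $\|P_j^\perp\xi\|^2$ and $\|Q_j^\perp\eta\|^2$ are at most $2^{1-j}$, so $(P_j)$ and $(Q_j)$ are exhaustions. Finally, $P_j^{\dd}\otimes Q_j$ is the sum of the projections $(eP_j)^{\dd}\otimes fQ_j$, where $e$ and $f$ are good for $\epsilon=2^{-j}$.
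\end{proof}

\begin{theorem}\label{th_lb}
For $\nph\in\Aff(\cl M^o\bar\otimes\cl N)$, the following are equivalent:

(i) \ \ $\nph$ is a locally bounded multiplier;

(ii) \ there exist exhaustions $(p_n)\subseteq\cl M'$ and $(q_n)\subseteq\cl N'$ such that every $\nph(p_n^{\dd}\otimes q_n)$ is a multiplier;

(iii) there exist central exhaustions $(P_n)$ and $(Q_n)$ such that every $\nph(P_n^{\dd}\otimes Q_n)$ is bounded and $\|\nph(P_n^{\dd}\otimes Q_n)\|_{\sm}<\infty$;

(iv) \ $\nph=(c_1^{\dd}\otimes c_2)\psi$, where $c_1$ and $c_2$ are central weights for $\cl M$ and $\cl N$, $\psi\in\cl M^o\bar\otimes\cl N$ and $\|\psi\|_{\sm}<\infty$.
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii) The central supports of a covering family again form a covering family. By Lemma \ref{l_central}, the corresponding pieces of $\nph$ are bounded and have finite norm $\|\cdot\|_{\sm}$. Now apply Lemma \ref{l_cover}.

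(iii)$\Rightarrow$(ii) Fix an orthonormal basis of each $L_i$, and let $r_{i,n}$ be the projection onto the span of its first $\min\{n,m_i\}$ vectors. Put $p_n=P_n(z_0+\sum_{i\geq1}I_{H_i}\otimes r_{i,n})$ and define $q_n$ similarly. These are exhaustions with central supports $P_n$ and $Q_n$. The atoms of $\cl Mp_n$ and $\cl Nq_n$ have multiplicity at most $n$, so each thin projection of these algebras is a sum of at most $n$ simple ones. By Theorem \ref{th_auto} (i) and Lemma \ref{l_central},
$$\|S_{\nph(p_n^{\dd}\otimes q_n)}\|\leq n^2\|\nph(P_n^{\dd}\otimes Q_n)\|_{\sm}.$$

(iii)$\Rightarrow$(iv) Put $e_i=P_i-P_{i-1}$, $f_j=Q_j-Q_{j-1}$ and $\nph_{ij}=\nph(e_i^{\dd}\otimes f_j)$. Choose $C_n\geq1$ such that $\|\nph_{ij}\|+\|\nph_{ij}\|_{\sm}\leq C_n$ for $i,j\leq n$, and let $t_n=2^nC_n$. Then
\begin{equation}\label{eq_t}
\|\nph_{ij}\|+\|\nph_{ij}\|_{\sm}\leq C_iC_j=2^{-i-j}t_it_j.
\end{equation}
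So $\psi=\sum_{i,j}(t_it_j)^{-1}\nph_{ij}$ converges in norm and $\|\psi\|_{\sm}\leq1$. Let $c_1=\sum_it_ie_i$ and $c_2=\sum_jt_jf_j$. The closed operators $\nph$ and $(c_1^{\dd}\otimes c_2)\psi$ are both equal to the direct sum of the $\nph_{ij}$.

(iv)$\Rightarrow$(iii) For the exhaustions defining the weights, $\nph(P_n^{\dd}\otimes Q_n)$ is a finite linear combination of the operators $\psi(e_i^{\dd}\otimes f_j)$.
\end{proof}

Following \cite{ks,stt}, we say that operators on $H^{\dd}\otimes K$ converge \emph{semi-weakly} if their coefficients at all pairs of elementary tensors converge.

\begin{theorem}\label{th_lcb}
For $\nph\in\Aff(\cl M^o\bar\otimes\cl N)$, the following are equivalent:

(i) \ \ $\nph$ is a local c.b. multiplier;

(ii) \ there exist central exhaustions $(P_n)$ and $(Q_n)$ such that every $\nph(P_n^{\dd}\otimes Q_n)$ is a c.b. multiplier;

(iii) $\nph=(c_1^{\dd}\otimes c_2)\psi$ for central weights $c_1$, $c_2$ and a c.b. multiplier $\psi$;

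(iv) \ there exist sequences $(a_t)\subseteq\cl M$, $(b_t)\subseteq\cl N$ and central exhaustions $(P_n)$, $(Q_n)$ such that, for every $n$, the column $(a_tP_n)_t$, the row $(b_tQ_n)_t$ and the operator $\nph(P_n^{\dd}\otimes Q_n)$ are bounded, and
$$\nph(P_n^{\dd}\otimes Q_n)=\sum_{t=1}^\infty(a_tP_n)^{\dd}\otimes b_tQ_n\qquad\text{semi-weakly}.$$
\end{theorem}
\begin{proof}
The implication (ii)$\Rightarrow$(i) is trivial. The proofs of (i)$\Rightarrow$(iii) and (iii)$\Leftrightarrow$(iv) in Theorem \ref{th_lb}, with the completely bounded norm in place of $\|\cdot\|_{\sm}$, give (i)$\Rightarrow$(ii) and (ii)$\Leftrightarrow$(iii). The identity in (iv) says that $S_{\nph(P_n^{\dd}\otimes Q_n)}(x)=\sum_tb_tQ_nxa_tP_n$ for $x$ of rank one, so (iv)$\Rightarrow$(ii).

(ii)$\Rightarrow$(iv) As in (\ref{eq_t}), we have $\|S_{\nph_{ij}}\|_{\cb}\leq2^{-i-j}t_it_j$. By Theorem \ref{th_hs} and rescaling, $S_{\nph_{ij}}(x)=\sum_lb_{ijl}xa_{ijl}$, where $(a_{ijl})_l$ is a column over $\cl Me_i$ of norm at most $2^{-j}t_i$, and $(b_{ijl})_l$ is a row over $\cl Nf_j$ of norm at most $2^{-i}t_j$. Both $\sum_{i,j,l}a_{ijl}^*a_{ijl}P_n$ and $\sum_{i,j,l}b_{ijl}b_{ijl}^*Q_n$ have norm at most $\max_{i\leq n}t_i^2$. Any enumeration of the triples $(i,j,l)$ gives (iv).
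\end{proof}

In \cite[Corollary 5.10]{stt}, an expansion of type (iv) is obtained under the assumption that the covering family is central. Theorem \ref{th_lcb} shows that this can always be arranged, even if the original projections do not commute. In particular, every local c.b. multiplier of a pair of factors is a c.b. multiplier. We can now say when complete boundedness is superfluous.

\begin{theorem}\label{th_main}
The following are equivalent:

(i) \ every locally bounded multiplier affiliated with $\cl M^o\bar\otimes\cl N$ satisfies the conditions of Theorem \ref{th_lcb};

(ii) neither $\cl M$ nor $\cl N$ has a direct summand isomorphic to $\cl B(\ell^2)$, or one of them is a direct sum of matrix algebras.

\noindent In particular, for $\cl M=\cl N$, condition (i) holds if and only if $\cl M$ has no direct summand isomorphic to $\cl B(\ell^2)$.
\end{theorem}
\begin{proof}
(ii)$\Rightarrow$(i) Take $(P_n)$ and $(Q_n)$ as in Theorem \ref{th_lb} (iii). Replacing $P_n$ by $P_n\sum_{0\leq i\leq n}z_i$, and $Q_n$ similarly, we may assume that each of them dominates only finitely many atoms. If all atoms of both algebras have finite size, then $P_n$ and $Q_n$ are finite sums of simple projections. Thus $\nph(P_n^{\dd}\otimes Q_n)$ is a c.b. multiplier. If one of the algebras is a direct sum of matrix algebras, then $\cl MP_n$ or $\cl NQ_n$ is finite dimensional. Then $\nph(P_n^{\dd}\otimes Q_n)$ is an algebraic tensor, and again a c.b. multiplier.

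(i)$\Rightarrow$(ii) Suppose that (ii) fails. By symmetry, we may assume that $\cl M$ has an atom $z$ of infinite size, and that $\cl N$ has a non-zero central projection $w$ such that $\cl Nw$ either is isomorphic to $\cl B(\ell^2)$ or has no minimal projections. Fix a normal state $\sigma$ of $\cl N$ with $\sigma(w)=1$.

For $n\in\bb N$ and $k=16^n$, choose mutually orthogonal non-zero projections $q_{n,1},\dots,q_{n,k^2}\in\cl N$ with sum $w$. If $\cl Nw$ has no minimal projections, choose them so that $\sigma(q_{n,t})=k^{-2}$. In either case, if $Q$ is a central projection with $\sigma(Q)>1/2$, then at least $k^2/2$ of the projections $q_{n,t}Q$ are non-zero. Choose $16^n$-corners of $z$ with mutually orthogonal units $e_n$, and let $\nph_n=\sum_tu_{n,t}^{\dd}\otimes q_{n,t}$ be as in Lemma \ref{l_weyl}. That lemma gives $\|\nph_n\|\leq1$ and $\|\nph_n\|_{\sm}\leq4^n$. Hence
$$\nph=\sum_{n=1}^\infty8^{-n}\nph_n$$
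belongs to $\cl M^o\bar\otimes\cl N$ and $\|\nph\|_{\sm}\leq1$. By Theorem \ref{th_lb}, $\nph$ is a locally bounded multiplier.

Any two central exhaustions have terms $P$ and $Q$, with the same index, such that $P\geq z$ and $\sigma(Q)>1/2$. Since
$$(e_n^{\dd}\otimes I)\nph(P^{\dd}\otimes Q)=8^{-n}\sum_tu_{n,t}^{\dd}\otimes q_{n,t}Q,$$
Lemma \ref{l_weyl} yields $\|S_{\nph(P^{\dd}\otimes Q)}\|_{\cb}\geq2^n/\sqrt2$ for every $n$. So $\nph$ fails condition (ii) of Theorem \ref{th_lcb}.
\end{proof}

\section{Locally positive operator multipliers}\label{s_pos}

In this section $\cl M=\cl N$, and we determine when positivity implies complete positivity. For $\omega\in\cl M_*$, put $\omega^*(a)=\overline{\omega(a^*)}$. By (\ref{eq_beta}), $(\Phi^\infty(\xi\xi^*)h,h)=\beta(\omega,\omega^*)$ for $\omega=\omega_{h,\xi}$. A modular map is therefore positive if and only if $\beta(\omega,\omega^*)\geq0$ for all vector functionals $\omega$, and completely positive if and only if this holds for all $\omega\in\cl M_*$. Both arguments of $\beta$ now vary together, so separate weak continuity no longer suffices. The missing continuity is supplied by Theorem \ref{th_auto}.

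\begin{proposition}\label{p_pos}
Let $\Phi$ be a bounded positive modular map. Then $\beta(\omega,\omega^*)\geq0$ for every $\omega\in\cl M_*$ whose rank at each atom $z_i$ is at most $m_i$.
\end{proposition}
\begin{proof}
Write $\omega=\omega_0+\omega_1$, where $\omega_0=\omega(z_0\,\cdot\,)$. Then $\omega_1$ is given by vectors in $z_0^\perp H$, so we may assume that $\omega_0\neq0$. By polar decomposition, $\omega_0=\rho(c\,\cdot\,)$ for some $c\in\cl Mz_0$ and a normal state $\rho$ with $\rho(z_0)=1$. By the proof of Lemma \ref{l_glimm}, there are unit vectors $h_\lambda\in z_0H$ with $\omega_{h_\lambda}\to\rho$ weakly. Put $\tau_\lambda=\omega_{h_\lambda,c^*h_\lambda}$. Then $\tau_\lambda\to\omega_0$ weakly and $\tau_\lambda+\omega_1$ is a vector functional, so
$$\beta(\tau_\lambda,\tau_\lambda^*)+\beta(\tau_\lambda,\omega_1^*)+\beta(\omega_1,\tau_\lambda^*)+\beta(\omega_1,\omega_1^*)\geq0.$$
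The two middle terms converge by separate weak continuity. It remains to show that $\beta(\tau_\lambda,\tau_\lambda^*)\to\beta(\omega_0,\omega_0^*)$.

The projection $z_0$ is thin, so $\Phi_{z_0,z_0}$ is completely bounded by Theorem \ref{th_auto}. By Theorem \ref{th_hs}, there are a bounded column $(a_t)$ and a bounded row $(b_t)$ over $\cl M$ with $\beta(\tau,\tau^*)=\sum_t\tau(a_t)\tau^*(b_t)$ for all $\tau\in\cl M_*$ supported under $z_0$. Each term of this series is weakly continuous in $\tau$. For the tails, the Cauchy-Schwarz inequality gives
$$\Big|\sum_{t>r}\tau_\lambda(a_t)\tau_\lambda^*(b_t)\Big|^2\leq\|c\|^4\,\omega_{h_\lambda}\Big(\sum_{t>r}a_t^*a_t\Big)\,\omega_{h_\lambda}\Big(\sum_{t>r}b_tb_t^*\Big).$$
For fixed $r$, the right hand side converges to the same expression with $\rho$ in place of $\omega_{h_\lambda}$. Since $\rho$ is normal, this limit tends to zero as $r\to\infty$, and the required convergence follows.
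\end{proof}

A multiplier $\nph$ is called \emph{(completely) positive} if $S_\nph$ is.

\begin{definition}
An operator $\nph\in\Aff(\cl M^o\bar\otimes\cl M)$ is a \emph{locally positive multiplier} (resp. a \emph{completely positive local multiplier}) if there is an exhaustion $(p_n)\subseteq\cl M'$ such that every $\nph(p_n^{\dd}\otimes p_n)$ is a positive (resp. completely positive) multiplier.
\end{definition}

The second notion is that of \cite[Definition 6.3]{stt}. The next theorem sharpens \cite[Theorem 6.4]{stt} by showing that one central weight accounts for all the unboundedness.

\begin{theorem}\label{th_cp}
For $\nph\in\Aff(\cl M^o\bar\otimes\cl M)$, the following are equivalent:

(i) \ $\nph$ is a completely positive local multiplier;

(ii) $\nph=(c^{\dd}\otimes c)\psi$, where $c$ is a central weight and $\psi\in\cl M^o\bar\otimes\cl M$ is the semi-weak sum $\sum_ta_t^{\dd}\otimes a_t^*$ for a bounded column $(a_t)$ over $\cl M$.
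\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) Let $P_n$ be the central support of $p_n$. A bounded completely positive modular map is completely bounded, and complete positivity depends only on the form. So, by Lemma \ref{l_central}, $\nph(P_n^{\dd}\otimes P_n)$ is a completely positive c.b. multiplier. The construction of the weights in Theorems \ref{th_lb} and \ref{th_lcb}, with $Q_n=P_n$, gives $\nph=(c^{\dd}\otimes c)\psi$ for a c.b. multiplier $\psi$. For every $n$, the map
$$x\mapsto S_\psi(P_nxP_n)=c^{-1}S_{\nph(P_n^{\dd}\otimes P_n)}(x)c^{-1}$$
is completely positive. Letting $n\to\infty$, we see that $S_\psi$ is completely positive, and Theorem \ref{th_hs} provides the column.

(ii)$\Rightarrow$(i) If $(P_n)$ is the exhaustion defining $c$, then $\nph(P_n^{\dd}\otimes P_n)$ is bounded and $S_{\nph(P_n^{\dd}\otimes P_n)}(x)=\sum_t(a_tcP_n)^*x(a_tcP_n)$.
\end{proof}

\begin{theorem}\label{th_pos}
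The following are equivalent:

(i) \ \ $\delta(\cl M)=1$, that is, the multiplicity of every atom is at least its size;

(ii) \ every positive normal $\cl M'$-bimodule map on $\cl B(H)$ is completely positive;

(iii) every positive multiplier in $\cl M^o\bar\otimes\cl M$ is completely positive;

(iv) \ every locally positive multiplier satisfies the conditions of Theorem \ref{th_cp}.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) follows from Proposition \ref{p_pos}, whose rank condition is now vacuous, and (ii)$\Rightarrow$(iii) is trivial.

(i)$\Rightarrow$(iv) Let $\nph$ be locally positive with exhaustion $(p_n)$, and let $P_n$ be the central support of $p_n$. By Lemma \ref{l_central}, $\nph(P_n^{\dd}\otimes P_n)$ is bounded; denote its form by $\beta_n$. Let $\omega\in\cl M_*$ be supported under $P_n$, have finite rank at each atom and vanish on all but finitely many of the algebras $\cl Mz_i$. As $r\to\infty$, the multiplicity of $z_ip_r$ in $\cl Mp_r$ increases to $m_i\geq k_i$. Hence, for large $r\geq n$, the functional $\omega$, transferred to $\cl Mp_r\cong\cl MP_r$, satisfies the rank condition of Proposition \ref{p_pos}. That proposition, applied to $S_{\nph(p_r^{\dd}\otimes p_r)}$, gives
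$$\beta_n(\omega,\omega^*)=\beta_r(\omega,\omega^*)\geq0.$$
Such functionals are norm dense in $(\cl MP_n)_*$. By Lemma \ref{l_central}, the multiplier $\nph(p_n^{\dd}\otimes p_n)$ is completely positive.

(iii)$\Rightarrow$(i) and (iv)$\Rightarrow$(i) Suppose that $m=m_i<k_i$. Fix an $(m+1)$-corner of $z_i$, with unit $e$, and consider M.-D. Choi's example \cite{choi}:
$$\nph=m\sum_{r,s=1}^{m+1}e_{rs}^{\dd}\otimes e_{sr}-e^{\dd}\otimes e.$$
We have $\beta_\nph(\omega,\omega^*)=m\tr([\omega]^*[\omega])-|\tr[\omega]|^2$. This is non-negative if $[\omega]$ has rank at most $m$, so $\nph$ is a positive multiplier. It equals $-(m+1)$ if $[\omega]=I$, so $\nph$ is not completely positive. For any central exhaustion, $\nph(P_n^{\dd}\otimes P_n)=\nph$ for large $n$. Hence $\nph$ does not satisfy condition (ii) of Theorem \ref{th_cp} either.
\end{proof}

Condition (i) holds for every abelian von Neumann algebra, in which case Theorems \ref{th_cp} and \ref{th_pos} recover the description of positive local Schur multipliers in \cite[Theorem 4.4]{stt}. It also holds for every von Neumann algebra without minimal projections, in every representation.

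\end{document}
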